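\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{Realizing pairs of multicurves as cylinders using slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aygun, Barkdoll, Calderon, Lorman, and Sandstrom determined which pairs of multicurves are the cores of horizontal and vertical cylinders on some translation surface.
We give a short proof of their theorem, with or without prescribed orientations, and answer their question about the case in which only one multicurve has to be parallel.
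The tools are the slit construction and the cancellation of opposite crossings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a closed, connected, oriented surface $S$ of genus $g\ge 1$.
A {\em translation structure} identifies $S$ with a surface assembled from Euclidean polygons whose sides are paired by translations.
A simple closed curve is then {\em realized as a cylinder} if it is isotopic to a closed geodesic that misses the cone points.
By a {\em multicurve} we mean a union of disjoint, essential, pairwise non-isotopic simple closed curves.
It is realized as a {\em multicylinder} if each of its curves is realized as a cylinder, and as a {\em parallel multicylinder} if the geodesics also share a slope.

Two straight closed geodesics cross with the same sign every time they meet.
Accordingly, two oriented multicurves are called {\em coherent} if, in minimal position, all crossings between them have the same sign.
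Unoriented multicurves admitting such orientations are {\em coherently orientable}.
A pair {\em fills} if, in minimal position, it cuts $S$ into disks.
Coherent filling pairs give rise to square-tiled surfaces by a construction of Thurston and Veech \cite{Thu, Vee}; see also \cite{CJM, Jef}.
The main theorem of Aygun, Barkdoll, Calderon, Lorman, and Sandstrom treats pairs that need not fill.

\begin{theorem}[{\cite[Theorem 1.1]{ABCLS}}]\label{thm:main}
For multicurves $\alpha$ and $\beta$ on $S$, these three conditions are equivalent.
\begin{enumerate}
\item Some translation structure realizes $\alpha$ and $\beta$ as parallel multicylinders of different slopes.
\item The pair $(\alpha,\beta)$ extends to a coherently orientable filling pair $(\alpha',\beta')$.
\item The pair $(\alpha,\beta)$ is coherently orientable, no curve of $\alpha$ separates $S\setminus\beta$, and no curve of $\beta$ separates $S\setminus\alpha$.
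\end{enumerate}
\end{theorem}

Here a curve {\em separates} $S\setminus\beta$ if it lies in a component of $S\setminus \beta$ and disconnects that component.
The requirement of different slopes is implicit in \cite{ABCLS}; see Remark \ref{rmk:slopes}.

We give a simpler proof of this theorem and of its refinement with prescribed orientations, Theorem \ref{thm:oriented}.
Call a curve of one multicurve a {\em singleton} if it misses the other multicurve.
The original proof adds curves one at a time, first until there are no singletons and then until the pair fills, and only afterwards builds a flat surface.
Our main observation is that there is no need to fill.
In the absence of singletons, one square per crossing already makes a neighborhood of $\alpha\cup\beta$ flat, and the topology outside this neighborhood can be restored by small slits that miss the curves (Proposition \ref{prop:slits}).
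The singletons of each multicurve are removed all at once by a count of signs (Lemma \ref{lem:cancel}).

These two steps replace the arc surgeries and both inductions of \cite[\S\S 3.2--3.3]{ABCLS}.
We also do without the perturbation in period coordinates and the appeal to Robbins's theorem made there.
The only facts we quote are elementary ones about curves and surfaces, such as the classification of surfaces; see \cite[Chapter 1]{FM}.

The same two steps apply when $\beta$ is allowed to have several slopes.
A triple of multicurves is {\em coherently orientable} if one choice of orientations makes all three pairs coherent.

\begin{theorem}\label{thm:one}
For multicurves $\alpha$ and $\beta$ on $S$, these three conditions are equivalent.
\begin{enumerate}
\item Some translation structure realizes $\alpha$ as a parallel multicylinder and $\beta$ as a multicylinder.
\item All curves of $\alpha$ and $\beta$ are non-separating, and there is a filling pair $(\alpha',\gamma)$ with $\alpha'\supset\alpha$ such that $(\alpha',\gamma,b)$ is coherently orientable for every curve $b\subset\beta$.
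\item All curves of $\alpha$ and $\beta$ are non-separating, and $(\alpha,\beta)$ is coherently orientable.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) is \cite[Theorem 1.3]{ABCLS}, where it is proved using Fu's flat grafting \cite{Fu}.
The equivalence with (3) answers the question posed immediately after that theorem.

\subsection{Outline}
Section \ref{sec:cylinders} sets up notation and realizes pairs without singletons.
Section \ref{sec:coherent} removes singletons and proves Theorems \ref{thm:oriented} and \ref{thm:main}.
Section \ref{sec:wide}, which is not needed for the main theorem, proves Theorem \ref{thm:one}.

\subsection{Acknowledgements}
Several ideas below come from \cite{ABCLS}: the plan of treating singletons first, the use of Stokes's theorem for necessity, and the correction of signs by winding along $\beta$.
The reachability argument in \S\ref{subsec:cycles} is a version of their Claim 3.8.
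The slit construction is classical (see, e.g., \cite[\S 3]{CFG}), and so are the resolution and cancellation of crossings of oriented curves.
Delecroix, Goujard, Zograf, and Zorich associate a square-tiled surface of lower genus to a non-filling pair in order to count meanders \cite[\S 4]{DGZZ}; this is the surface $X_0$ below.
Chang and Menasco build coherent filling pairs by attaching handles, using a surgery that changes the curves \cite{CM}.
The widening of annuli in Section \ref{sec:wide} is a combinatorial analogue of grafting.

\section{Cylinders, squares, and slits}\label{sec:cylinders}
This section fixes our conventions and then extends the Thurston--Veech construction to pairs that do not fill.
Throughout, $\alpha$ and $\beta$ are in minimal position. One of them may be empty, but not both.

\subsection{Positive pairs}
A transverse crossing of an oriented curve $c$ with an oriented curve or arc $a$ is {\em positive} if $c$ passes from the right of $a$ to its left, as the $y$-axis crosses the $x$-axis.
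We write $a\cdot c$ for the signed count of crossings.
A {\em cycle} is a finite collection of oriented closed curves, which may cross themselves and each other.
A {\em curve system} is a cycle whose curves are simple and disjoint. Unlike a multicurve, it may contain isotopic curves.

\begin{definition}
Two transverse curve systems form a {\em positive pair} $(A,B)$ if every crossing of $B$ with $A$ is positive.
A {\em singleton} of the pair is a curve of either system that misses the other system.
\end{definition}

A positive pair is in minimal position, since its number of crossings is an algebraic intersection number.
A coherent pair of oriented multicurves is positive, possibly after all of $\beta$ is reversed.

\subsection{Geodesics and square-tiled surfaces}
On a translation surface, the form $dz$ on the polygons defines a closed $1$-form $\omega$.
An oriented closed geodesic $c$ that misses the cone points has constant direction, and $\int_c\omega$ is a non-zero vector in that direction.
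In particular, $c$ is not null-homologous, so it is non-separating.
The sign of a crossing of two such geodesics depends only on their directions.
Hence geodesics of this kind that represent disjoint, non-isotopic curves are disjoint.
An oriented multicurve is realized as a {\em directional multicylinder} if its curves are isotopic to such geodesics, all pointing in one direction.

\begin{remark}\label{rmk:slopes}
If $\alpha$ meets $\beta$, then parallel multicylinders realizing them automatically have different slopes.
If they are disjoint, the requirement is needed in Theorem \ref{thm:main}: the curves $a,b$ of a bounding pair can be cylinders of one slope, although $a$ separates $S\setminus b$.
It is tacitly assumed in \cite[Lemma 2.9]{ABCLS}, where the two directions are normalized to be horizontal and vertical.
No case is lost, because realizing $\alpha$ and $\beta$ with a common slope is the same as realizing the pair $(\alpha\cup\beta,\emptyset)$, with repeated curves deleted.
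\end{remark}

A {\em square-tiled surface} is made from finitely many equal squares by gluing right sides to left sides and top sides to bottom sides by translations.
The horizontal and vertical segments through the centers of the squares join up into closed geodesics, which we call {\em midlines} and orient rightwards and upwards.

\begin{lemma}\label{lem:midlines}
On a connected square-tiled surface, choose one horizontal midline from each isotopy class of horizontal midlines, and do the same for the vertical ones. The result is a coherent filling pair.
\end{lemma}

\begin{proof}
The full collections of midlines form a positive pair, and their complement consists of one disk around each vertex of the tiling.
A pair fills exactly when every essential simple closed curve has non-zero geometric intersection number with one of its curves.
This is unaffected by deleting isotopic copies.
\end{proof}

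\subsection{The Thurston--Veech construction with slits}
We will adjust the topology of a translation surface by the following surgery.

\begin{construction}[Slits]\label{con:slit}
On a possibly disconnected translation surface, take two disjoint horizontal segments of equal length that miss the cone points.
Cut both open, and glue the upper lip of each to the lower lip of the other by a translation.
The result is a translation surface with two new cone points of angle $4\pi$.
Topologically, we have removed two disks and identified the boundary circles.
This is a connected sum if the segments lie in different components, and it adds a handle if they lie in the same one.
\end{construction}

\begin{proposition}\label{prop:slits}
Let $(A,B)$ be a non-empty positive pair without singletons.
Then there is an orientation-preserving homeomorphism from $S$ to a square-tiled surface that takes the oriented curves of $A$ to horizontal midlines and those of $B$ to vertical midlines.
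\end{proposition}

\begin{proof}
Take a unit square for each crossing.
Glue its right side to the left side of the square of the next crossing along $A$, and its top to the bottom of the square of the next crossing along $B$.
This gives a possibly disconnected square-tiled surface $X_0$.
Around each vertex $v$ of the tiling, choose a small closed disk $\Delta_v$.

Let $N\subset S$ be a closed regular neighborhood of $A\cup B$.
As there are no singletons, $N$ is made of one cross-shaped piece for each crossing.
These pieces are glued in the same pattern as the squares with their corners removed.
We therefore have an orientation-preserving homeomorphism
\[ f\colon N\longrightarrow X_0\setminus\bigcup_v \operatorname{int}\Delta_v \]
taking $A$ and $B$ to the horizontal and vertical midlines.

Let $Y$ be a component of $S\setminus\operatorname{int}N$, of genus $h$, and let $\Delta_1,\dots,\Delta_n$ be the disks bounded by $f(\partial Y)$.
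Apply Construction \ref{con:slit} once between $\Delta_1$ and each of $\Delta_2,\dots,\Delta_n$, and $h$ more times within $\Delta_1$, using disjoint slits in the interiors of the disks.
This turns the $n$ disks into a connected oriented surface of genus $h$ with boundary $f(\partial Y)$.
By the classification of surfaces, $f|_{\partial Y}$ extends to a homeomorphism from $Y$ to this surface.
Doing so for every $Y$ extends $f$ to a homeomorphism from $S$ to a translation surface $X$, and the midlines have not been touched.

Finally, we may choose the endpoints of all slits to have coordinates in $\frac1q\mathbb Z$ for one large odd $q$.
Then $X$ is tiled by squares of side $1/q$, and the old midlines are midlines of the new tiling.
\end{proof}

\section{Coherent pairs of multicurves}\label{sec:coherent}
In this section we prove Theorem \ref{thm:main} together with its oriented refinement.

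\begin{theorem}[{\cite[Theorem 3.1]{ABCLS}}]\label{thm:oriented}
A coherent pair of oriented multicurves $(\alpha,\beta)$ can be realized as directional multicylinders of different slopes exactly when it has the following property.
\begin{equation}\tag{$\star$}\label{star}
\parbox{\dimexpr\linewidth-5em}{
Cut $S$ along any union $\gamma$ of pairwise disjoint curves of $\alpha\cup\beta$, and let $W$ be a component.
Then $W$ lies on the left of some boundary curve coming from $\alpha$ if and only if it lies on the right of some boundary curve coming from $\alpha$. The same holds for $\beta$.
}
\end{equation}
\end{theorem}

After checking necessity, we show that a positive pair can be realized as soon as there are cycles that intersect its singletons positively (Proposition \ref{prop:realize}).
We then obtain these cycles from \eqref{star}, and separately from condition (3) of Theorem \ref{thm:main}.

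\subsection{Necessity}
This direction is proved as in \cite[Lemma 3.2]{ABCLS}.

\begin{lemma}\label{lem:stokes}
If $\alpha$ and $\beta$ are realized as directional multicylinders of different slopes, then \eqref{star} holds.
\end{lemma}

\begin{proof}
Since $\omega$ is closed, $\int_{\partial W}\omega=0$.
The two directions are linearly independent over $\mathbb R$, so the contributions of $\alpha$ and $\beta$ to this integral vanish separately.
Thus the boundary curves from $\alpha$ with $W$ on their left have the same total geodesic length as those with $W$ on their right, and likewise for $\beta$.
\end{proof}

\subsection{Removing singletons}
The next lemma turns algebraic positivity on the singletons into positivity of every crossing.
It assumes nothing about how the given cycle meets the other curves of $A$.

\begin{lemma}\label{lem:cancel}
Let $(A,B)$ be a positive pair, and let $C$ be a cycle with $a\cdot C>0$ for every singleton $a\subset A$.
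Then there is a curve system $C'$ such that $(A,C')$ is a positive pair without singletons.
If $C$ misses $B$, then $C'$ can be chosen to miss $B$.
\end{lemma}

\begin{proof}
Put $C$ in general position, and call the components of $A\setminus B$ {\em edges}.
An edge is either a singleton or an arc.
A parallel copy of $B$, pushed slightly to the right, misses the singletons and crosses each of the arcs once, positively.
After adding enough such copies to $C$, we therefore have
\[ e\cdot C>0\quad\text{for every edge } e. \]
Resolve each double point of $C$ in the way that respects orientations.
This makes $C$ a curve system without changing it near $A$.

If an edge $e$ carries a negative crossing, then it also carries a positive one.
So some subarc $\varepsilon\subset e$ joins two crossings of opposite signs and contains no other crossing.
Cut $C$ at these two points and rejoin the loose ends by two arcs parallel to $\varepsilon$, one on each side.
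The orientations match because the signs are opposite.
We obtain a curve system with two fewer crossings and the same signed count on every edge.

Repeat until all crossings are positive, and let $C'$ consist of the resulting curves that meet $A$.
Every edge, and hence every curve of $A$, meets $C'$.
None of these operations creates an intersection with $B$.
\end{proof}

\begin{proposition}\label{prop:realize}
Let $(\alpha,\beta)$ be a positive pair.
Suppose there are cycles $C\subset S\setminus\beta$ and $D\subset S\setminus\alpha$ with
\[ a\cdot C>0 \ \text{ for every singleton } a\subset\alpha,
\qquad D\cdot b>0 \ \text{ for every singleton } b\subset\beta. \]
Then $S$ has a square-tiled structure in which $\alpha$ consists of horizontal midlines and $\beta$ of vertical midlines.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:cancel} to $(\alpha,\beta)$ and $C$, and put $B=\beta\cup C'$.
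The pair $(\alpha,B)$ is positive, and its only singletons are the original singletons of $\beta$.
Reversing the orientation of $S$ exchanges the roles of the two systems, so the lemma also applies to this pair and $D$.
It gives a curve system $D'$, disjoint from $\alpha$, such that $(D',B)$ is positive without singletons.
Now apply Proposition \ref{prop:slits} to $(\alpha\cup D',B)$.
\end{proof}

\subsection{Finding the cycles}\label{subsec:cycles}
It remains to produce $C$ and $D$. We begin with prescribed orientations.

\begin{proof}[Proof of Theorem \ref{thm:oriented}]
Necessity is Lemma \ref{lem:stokes}, so assume \eqref{star}.
Reversing all of $\beta$ affects neither \eqref{star} nor realizability, so we may take the pair to be positive.
Let $\sigma$ be the union of the singletons of $\alpha$, and call the components of $S\setminus(\beta\cup\sigma)$ {\em pieces}.
Fix a curve $a\subset\sigma$.
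Call a piece {\em reachable} if one can travel to it from the piece on the left of $a$, staying in $S\setminus\beta$ and crossing $\sigma$ only positively.

We claim that the piece on the right of $a$ is reachable.
Suppose not, and let $\gamma$ consist of $\beta$ and all curves of $\sigma$ that have a reachable piece on exactly one side.
That side is always the left, since we may cross from right to left.
The component $W$ of $S\setminus\gamma$ on the left of $a$ contains only reachable pieces.
It thus lies on the left of its boundary curve $a$ and on the right of no boundary curve from $\alpha$, contrary to \eqref{star}.

By the claim, there is a closed curve in $S\setminus\beta$ that crosses $a$ and crosses $\sigma$ only positively.
Let $C$ consist of one such curve for each $a\subset\sigma$.
The same argument, with the roles of $\alpha$ and $\beta$ exchanged, gives $D$.
Proposition \ref{prop:realize} completes the proof.
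\end{proof}

When the orientations are ours to choose, we pick the cycle first and let it orient the singletons.

\begin{lemma}\label{lem:generic}
Let $Z\subset S$ be open, and let $a_1,\dots,a_n$ be simple closed curves in $Z$, none of which separates its component of $Z$.
Then there are a cycle $C\subset Z$ and orientations of the $a_i$ such that $a_i\cdot C>0$ for all $i$.
\end{lemma}

\begin{proof}
Orient the $a_i$ arbitrarily.
For each $j$, choose an oriented closed curve $c_j\subset Z$ that crosses $a_j$ exactly once.
Each polynomial $p_i(t)=\sum_j (a_i\cdot c_j)\,t^j$ is non-zero, since its coefficient of $t^i$ is $\pm1$.
Choose a positive integer $t$ that is a root of none of them, and let $C$ consist of $t^j$ copies of $c_j$ for each $j$.
Then $a_i\cdot C=p_i(t)\neq0$, and we reverse $a_i$ if this number is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$(1)\Rightarrow(3)$.
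Orient the two multicylinders so that each is directional.
All their crossings then have the same sign, and \eqref{star} holds by Lemma \ref{lem:stokes}.
If a curve $a\subset\alpha$ separated $S\setminus\beta$, then \eqref{star} would fail for $\gamma=a\cup\beta$ and the component on the left of $a$.
The same applies to the curves of $\beta$.

$(3)\Rightarrow(2)$.
Orient the curves other than the singletons so that all crossings are positive.
Apply Lemma \ref{lem:generic} to the singletons of $\alpha$ in $S\setminus\beta$ and to the singletons of $\beta$ in $S\setminus\alpha$, reversing the second cycle.
This orients the singletons and supplies the cycles $C$ and $D$ of Proposition \ref{prop:realize}.
Hence $\alpha$ and $\beta$ consist of horizontal and vertical midlines of a square-tiled surface, and Lemma \ref{lem:midlines} extends them to a coherent filling pair.

$(2)\Rightarrow(1)$.
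A filling pair has no singletons. Orient $(\alpha',\beta')$ to be positive and apply Proposition \ref{prop:slits}.
\end{proof}

\section{Coherence and wide annuli}\label{sec:wide}
We now let the slopes of $\beta$ vary.
The cycle $C$ may then cross $\beta$, so the curves of $\beta$ need no longer be vertical.
Instead, we surround each of them by an annulus of squares wide enough to contain a slanted closed geodesic.

\begin{proposition}\label{prop:wide}
Let $(\alpha,\beta)$ be coherently orientable, with all curves non-separating.
Then $S$ has a square-tiled structure in which $\alpha$ consists of horizontal midlines and $\beta$ is realized as a multicylinder.
\end{proposition}

\begin{proof}
Let $A$ be the union of $\alpha$ and the singletons of $\beta$, and let $B$ be the rest of $\beta$.
Orient the curves so that $(A,B)$ is positive, using Lemma \ref{lem:generic} with $Z=S$ for the singletons.
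Lemma \ref{lem:cancel} then gives a positive pair $(A,C')$ without singletons.
Perturb $C'$ to be transverse to $B$ and to miss $A\cap B$.

Choose thin, disjoint annular neighborhoods $U_b$ of the curves $b\subset B$.
The annulus $U_b$ is crossed by $m\ge1$ arcs of $A$ and $k\ge0$ arcs of $C'$, all disjoint, where $m$ and $k$ depend on $b$.
Add to $C'$ a family of $3k+1$ parallel copies of $b$ in each $U_b$, resolve all double points respecting orientations, and discard any curves that miss $A$.
Call the result $E$.
The pair $(A,E)$ is positive without singletons, so we may form $X_0$ from it as in the proof of Proposition \ref{prop:slits}.

On each arc of $A\cap U_b$, number the crossings with $E$ by $1,\dots,3k+1$ in the direction of $A$.
As a strand of $E$ travels around $U_b$, its number changes by $\pm1$ at each of the $k$ resolved arcs, with a sign that depends only on the arc.
Fix one arc of $A\cap U_b$.
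The strands that leave it with numbers $k+1,\dots,2k+1$ stay side by side in $U_b$ for a full turn, and they return shifted by a common integer $s$ with $|s|\le k$.
The squares along these strands form a rectangle $[0,k+1]\times[0,m]$ in $X_0$, in which $(x,m)$ is glued to $(x+s,0)$ whenever both $x$ and $x+s$ lie in $(0,k+1)$.
Such $x$ form a non-empty open interval.
For all but finitely many of them, the segment from $(x+s,0)$ to $(x,m)$ misses the vertices, and so closes up to a simple closed geodesic. Choose one and call it $b^*$.

Now complete the construction of Proposition \ref{prop:slits}, taking the disks $\Delta_v$ so small that they miss every $b^*$.
Each $b^*$ remains a closed geodesic.
It lies in the neighborhood $N$ of $A\cup E$, where it is homotopic to the edge path through the centers of the squares it visits.
That path stays in $U_b$ and goes around it once.
So $b^*$ is homotopic, and hence isotopic, to $b$.
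All other curves of $\alpha\cup\beta$ belong to $A$ and are horizontal midlines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
$(1)\Rightarrow(3)$.
Curves realized as cylinders are non-separating.
Rotate the surface so that $\alpha$ is horizontal, orient $\alpha$ to the right, and orient the non-horizontal curves of $\beta$ upwards.
All crossings are then positive.

$(2)\Rightarrow(3)$.
The union of a filling pair is connected, so a coherent orientation of $(\alpha',\gamma)$ is unique up to reversing all of $\alpha'$ or all of $\gamma$.
Fix one.
Each curve $b\subset\beta$ then crosses $\alpha'$ with a single sign, and we orient $b$ to make this sign positive.

$(3)\Rightarrow(1)$ and $(2)$.
Proposition \ref{prop:wide} gives (1) on a square-tiled surface.
Let $(\alpha',\gamma)$ be the filling pair of Lemma \ref{lem:midlines}, chosen so that $\alpha'\supset\alpha$.
Each curve of $\beta$ is represented by a geodesic of constant direction, so it is coherent with both $\alpha'$ and $\gamma$.
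\end{proof}

\begin{thebibliography}{ABCLS25}

\bibitem[ABCLS25]{ABCLS}
J.~Aygun, J.~Barkdoll, A.~Calderon, J.~Lorman, and T.~Sandstrom,
\emph{Realizing pairs of multicurves as cylinders on translation surfaces},
Algebr. Geom. Topol. \textbf{25} (2025), no.~8, 5031--5057.
Statement numbers refer to arXiv:2404.08096.

\bibitem[CFG21]{CFG}
S.~Chenakkod, G.~Faraco, and S.~Gupta,
\emph{Translation surfaces and periods of meromorphic differentials},
arXiv:2103.01580.

\bibitem[CJM21]{CJM}
H.~Chang, X.~Jin, and W.~W. Menasco,
\emph{Origami edge-paths in the curve graph},
Topology Appl. \textbf{298} (2021), 107730.

\bibitem[CM23]{CM}
H.~Chang and W.~W. Menasco,
\emph{A construction of minimal coherent filling pairs},
arXiv:2302.03632.

\bibitem[DGZZ23]{DGZZ}
V.~Delecroix, \'E.~Goujard, P.~Zograf, and A.~Zorich,
\emph{Higher genus meanders and Masur--Veech volumes},
arXiv:2304.02567.

\bibitem[FM12]{FM}
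B.~Farb and D.~Margalit,
\emph{A primer on mapping class groups},
Princeton Mathematical Series, vol.~49, Princeton University Press, 2012.

\bibitem[Fu18]{Fu}
S.-W. Fu,
\emph{Flat grafting deformations of quadratic differentials on surfaces},
arXiv:1803.10014.

\bibitem[Jef19]{Jef}
L.~Jeffreys,
\emph{Single-cylinder square-tiled surfaces and the ubiquity of ratio-optimising pseudo-Anosovs},
arXiv:1906.02016.

\bibitem[Thu88]{Thu}
W.~P. Thurston,
\emph{On the geometry and dynamics of diffeomorphisms of surfaces},
Bull. Amer. Math. Soc. (N.S.) \textbf{19} (1988), 417--431.

\bibitem[Vee89]{Vee}
W.~A. Veech,
\emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards},
Invent. Math. \textbf{97} (1989), 553--583.

\end{thebibliography}

\end{document}
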